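\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\frU{\mathfrak{U}}
\newcommand\sfa{\mathsf{a}}

\begin{document}

\title[Bellman's equations measurable in time]
{Uniqueness for Bellman's equations with coefficients
measurable in time and VMO in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the comparison principle and unique solvability, in every
dimension, for uniformly parabolic Bellman's equations whose leading
coefficients are only measurable in $t$ and have small mean
oscillation in $x$. The place of the $W^{1,2}_p$-estimate is taken by
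an estimate of second differences along nearly optimal trajectories.
\end{abstract}

\maketitle

\section{Main result}

Points of $\bR^{d+1}$ are written as $z=(t,x)$, $x\in\bR^d$. Let
$B_r(x)$ be the open ball of radius $r$ centered at $x$ and
$$
Q_r(z)=(t-r^2,t+r^2)\times B_r(x),\qquad
C_r(z)=[t,t+r^2)\times B_r(x).
$$
The center is omitted if it is the origin. The numbers
$\delta\in(0,1)$, $p>d+1$, and $K_0,T>0$ are fixed, and $\cS_\delta$
consists of the symmetric matrices with eigenvalues in
$[\delta,\delta^{-1}]$.

Let $\Omega$ be a compact metric space. Let $a,b,c,f$ be functions of
$(\omega,z)\in\Omega\times\bR^{d+1}$, Borel in $z$ and continuous in
$\omega$, such that
$$
a\in\cS_\delta,\quad c\ge0,\quad |b|+c\le K_0,\quad
\sup_\omega|f|\in\cL_p+\cL_\infty .
$$
Write $(a)_{B}(\omega,s)$ for the average of $a(\omega,s,\cdot)$ over
a ball $B$. Our only regularity assumption contains a small parameter
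$\theta$.

\begin{assumption}\label{as}
For some $R_0>0$, all $r\le R_0$, and all $z=(t,x)$,
$$
\frac1{|Q_r|}\int_{Q_r(z)}\sup_{\omega}
|a(\omega,s,y)-(a)_{B_r(x)}(\omega,s)|\,dyds\le\theta .
$$
\end{assumption}

It puts no restriction on the dependence on $t$. With
$L^\omega=a^{ij}D_{ij}+b^iD_i-c$ and
$H[u]=\sup_\omega(L^\omega u+f)$, consider the problem
\begin{equation}\label{eq}
\partial_tu+H[u]=0\quad\text{in }(0,T)\times\bR^d,
\qquad u(T,\cdot)=g .
\end{equation}
By a \emph{subsolution} we mean a bounded continuous function on
$[0,T]\times\bR^d$ which is an $L_p$-viscosity subsolution in the
sense of \cite{CKS}. That is, if $\phi\in W^{1,2}_{p,loc}$ and
$u-\phi$ has a local maximum at an interior point, then the essential
upper limit at this point of
$\partial_t\phi+\sup_\omega(a^{ij}D_{ij}\phi+b^iD_i\phi-cu+f)$ is
nonnegative. Supersolutions and solutions are defined accordingly.

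There are two natural candidates for the solution. The first is the
value function
\begin{equation}\label{value}
\sup E\Big[e^{-\varphi_T}g(X_T)
+\int_t^Te^{-\varphi_s}f(\omega_s,s,X_s)\,ds\Big].
\end{equation}
Here $\varphi_s=\int_t^sc(\omega_r,r,X_r)\,dr$, and the supremum is
over all progressively measurable controls $\omega_s$ and all weak
solutions of $dX=b\,ds+\sqrt{2a}\,dW$, $X_t=x$.

The second uses only linear equations which are known to be well
posed. Call a Borel map $\pi:\bR\to\Omega$ a \emph{program}. Let
$G^\pi_{s,t}\phi$ be the value at time $s$ of the solution of
$\partial_tv+L^{\pi}v+f(\pi,\cdot)=0$ equal to $\phi$ at time $t$ (see
(A6) in the Appendix). Set
$G_{s,t}\phi=\sup_\pi G^\pi_{s,t}\phi$ and
\begin{equation}\label{V}
V(t,x)=\sup_{t=s_0<\dots<s_n=T}
G_{s_0,s_1}\cdots G_{s_{n-1},s_n}g(x).
\end{equation}

\begin{theorem}\label{main}
There is $\theta=\theta(d,\delta,p)>0$ for which Assumption \ref{as}
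implies the following.

(i) If $u_1$ is a subsolution, $u_2$ is a supersolution, and
$u_1\le u_2$ for $t=T$, then $u_1\le u_2$ in $[0,T]\times\bR^d$.

(ii) For every bounded continuous $g$, problem \eqref{eq} has exactly
one solution. It coincides with both \eqref{value} and \eqref{V}.
\end{theorem}

The proof rests on an a priori estimate, whose simplest form is this.

\begin{theorem}\label{hess}
For $q\in(1,2)$ there is $\theta=\theta(d,\delta,p,q)>0$ for which
Assumption \ref{as} implies the following. Let $b=c=0$, let $f$ be
bounded, and let $u\in W^{1,2}_{p,loc}(\bR^{d+1})$ be bounded and
satisfy $\partial_tu+H[u]=0$. Let $X_t$, $t\ge0$, be a controlled
process whose control attains the supremum in $H[u](t,X_t)$. Then
$$
E\int_0^1|D^2u(t,X_t)|^q\,dt\le N(\sup|u|+\sup|f|)^q,
$$
where $N=N(d,\delta,p,q,R_0)$.
\end{theorem}

For linear equations no regularity in $t$ is needed. This was shown
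by Stroock and Varadhan \cite{SV} for $a$ continuous in $x$, and by
Krylov \cite{Kr07} for $a$ of class VMO in $x$. For coefficients
merely measurable in $x$ uniqueness fails \cite{Na}. Elliptic
Bellman's equations with VMO coefficients were solved by Krylov in
\cite{Kr10}, and parabolic ones by Dong, Krylov, and Li \cite{DKL},
who need small mean oscillation in $t$ as well as in $x$. They call
the case of operators only measurable in $t$ ``an extremely
challenging problem''. The obstacle is that their method requires the
Evans--Krylov estimate for the frozen equation, whose coefficients
now still depend on $t$.

Under conditions like Assumption \ref{as}, Krylov \cite{Kr12}
constructed viscosity solutions of class $C^{1+\alpha}$. The general
uniqueness theorems of viscosity theory need $a$ to be H\"older
continuous in $x$, with exponent greater than $1/2$ \cite{IL} or
slightly less than $1/2$ \cite{Kr14}. As far as we know, Theorem
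\ref{main} in general dimension is new even for $a$ which is H\"older
continuous in $x$ with a small exponent. It settles the problem
raised in \cite{DKL} as regards well-posedness of the Cauchy problem.
We do not claim that the solution belongs to $W^{1,2}_p$.

Here is the idea. Let $v$ solve an equation with $b=c=f=0$ and $a$
independent of $x$. Then $v(t,X_t+y)$ is a supermartingale for every
$y$ and every control, and $v(t,X_t)$ is a martingale for an optimal
one. Hence $Dv(t,X_t)$ is a martingale, and its quadratic variation
bounds $\int|D^2v|^2dt$. This argument involves only the values of
$v$, so it survives uniform approximation. We insert it into a level
set argument in which Lebesgue measure is replaced by the occupation
measure of a nearly optimal process.

Several devices are borrowed. The level set method is that of
Caffarelli \cite{Ca} and Wang \cite{Wa}, based on Lin's estimate
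\cite{Li}. The cut-off equations come from \cite{DK}, formula
\eqref{V} from Nisio \cite{Ni}, and the mollification of discrete
value functions from \cite{Kr99}. Integrating against the Green's
function of the linearized equation is akin to Evans's adjoint method
\cite{Ev}. The extra variable in Section \ref{s4} is in the spirit of
Agmon's well-known trick.

Section \ref{s2} deals with freezing the coefficients. Section
\ref{s3} contains the main estimate and the proof of Theorem
\ref{hess}, and Section \ref{s4} the proof of Theorem \ref{main}. The
known results (A1)--(A7) which we use are stated in the Appendix.

\section{Equations with almost frozen coefficients}\label{s2}

Put
$$
\cP[u]=\max_{\sfa\in\cS_\delta}\sfa^{ij}D_{ij}u,\qquad
H_K[u]=\max(H[u],\cP[u]-K),\quad K>0 .
$$
In this section and the next, $b=c=0$, $|f|\le1$, and $\theta$ is
small enough for (A6) to hold. Unless stated otherwise, $N$ denotes
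constants depending only on $d$ and $\delta$. We set $w(x)=1+|x|^2$
and write $\phi^{(\kappa)}$ for the mollification of $\phi$ in $x$
with a nonnegative kernel supported in $B_\kappa$.

Let $\frU_K$ be the class of continuous functions
$u\in W^{1,2}_{p,loc}$ of at most quadratic growth in $x$ such that
$$
\partial_tu+H[u]\le0\le\partial_tu+H_K[u].
$$
Each such $u$ satisfies a linear equation
$\partial_tu+\sfa^{ij}D_{ij}u+F=0$ with Borel $\cS_\delta$-valued
$\sfa$ and $|F|\le\sup|f|$. If $l$ is an affine function of $x$, the
substitution
\begin{equation}\label{scale}
u\ \longmapsto\ (\mu r^2)^{-1}(u-l)(t_0+r^2t,x_0+rx)
\end{equation}
dilates the coefficients and divides $f$ and $K$ by $\mu$.

A \emph{diffusion} starting at $(s,x)$ is a process
$X_t=x+\int_s^t\sqrt{2\sfa_r}\,dW_r$ with progressively measurable
$\cS_\delta$-valued $\sfa_r$. We write $Z_t=(t,X_t)$. The diffusion is
\emph{controlled} if $\sfa_t=a(\omega_t,Z_t)$ for a control
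$\omega_t$. In that case, for $u\in\frU_K$, It\^o's formula shows that
\begin{equation}\label{loss}
u(Z_t)+\int_s^tf(\omega_r,Z_r)\,dr+I_t\quad\text{is a martingale},
\end{equation}
where $I_s=0$ and $dI_t=-(\partial_tu+a^{ij}D_{ij}u+f)\,dt\ge0$. We
call $I$ the \emph{loss}. In particular,
$u(s,\cdot)\ge G_{s,t}u(t,\cdot)$.

For $\beta\in(0,1/8]$ we say that \emph{condition $(\beta)$} holds if
there are coefficients $\hat a(\omega,t)\in\cS_\delta$ and
$\hat f(\omega,t)\in[-1,1]$, independent of $x$, such that
$$
\int_{Q_{1/\beta}}\chi\,dz\le\beta,\qquad
\chi:=\sup_\omega(|a-\hat a|+|f-\hat f|).
$$
Objects built from $\hat a,\hat f$ carry a hat. Under this condition
every diffusion starting at $(s,x)$, $|s|\le3$, satisfies
\begin{equation}\label{eb}
E\int_s^3\chi(Z_t)w(X_t)\,dt\le e(\beta)w^2(x),
\end{equation}
where $e(\beta)$ depends only on $\beta,d,\delta$ and tends to zero
with $\beta$. Indeed, for $R\le1/\beta$ the part where $|X_t|<R$ is
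at most $N(R)\beta^{1/(d+1)}$ by (A1), and the rest is at most
$NR^{-2}w^2(x)$.

\begin{lemma}\label{approx}
Let $[S_0,S]$ be $[0,1]$ or $[-3,3]$, and let $\varepsilon,N_0>0$,
$\alpha\in(0,1)$. There are an integer $m$ and $\beta>0$, depending
only on $\varepsilon,N_0,\alpha,d,\delta$, with the following
property. Suppose that condition $(\beta)$ holds, $K\ge1/\beta$,
$u\in\frU_K$ in $[S_0,S]\times\bR^d$, and $g=u(S,\cdot)$ satisfies
\begin{equation}\label{g}
|g|\le N_0w,\qquad |g(x+y)-g(x)|\le N_0|y|^\alpha w(x)
\quad\text{for }|y|\le1 .
\end{equation}
Put $\Delta=(S-S_0)/m$ and $s_k=S_0+k\Delta$. Then

(i) $u(S_0,0)\le G_{s_0,s_1}\cdots G_{s_{m-1},s_m}g(0)+\varepsilon$;

(ii) $|u-v|\le\varepsilon w^2$ for any $v\in\hat\frU_K$ with
$v(S,\cdot)=g$.
\end{lemma}

\begin{proof}
Here $N$ may also depend on $N_0$ and $\alpha$. Define
$V_m=\hat V_m=g$ and
$$
V_k=G_{s_k,s_{k+1}}V_{k+1},\qquad
\hat V_k=\hat G_{s_k,s_{k+1}}\hat V_{k+1}.
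$$
Each $\hat G^\pi_{s,t}$ is a convolution with a Gaussian kernel plus
a constant. Therefore the $\hat V_k$ satisfy \eqref{g} with $N$ in
place of $N_0$, and
$|\hat V_k-\hat V_{k+1}|\le N\Delta^{\alpha/2}w$. Let
$\hat V(t,\cdot)=\hat V_k$, where $s_k$ is the first point of the
partition with $s_k\ge t$.

\emph{Lower bound.} Let $\phi=\hat V_{k+1}$ and $\kappa\in(0,1)$. The
Hessian of $\hat G^\pi_{t,s_{k+1}}\phi^{(\kappa)}$ is bounded by
$N\kappa^{-2}w$. Apply It\^o's formula to this function along the
diffusion controlled by $\pi$. By \eqref{eb},
$$
|G^\pi_{s_k,s_{k+1}}\phi-\hat G^\pi_{s_k,s_{k+1}}\phi|
\le Ne_1(\beta)w^2,\qquad
e_1(\beta):=\inf_\kappa(\kappa^\alpha+\kappa^{-2}e(\beta)).
$$
Note that $e_1(\beta)\to0$ as $\beta\to0$. One step of a diffusion
increases the mean of $w^2$ by at most the factor $e^{N\Delta}$.
Hence
\begin{equation}\label{low1}
u(s_k,\cdot)\ge V_k\ge\hat V_k-Nm\,e_1(\beta)w^2 .
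\end{equation}
Between the points of the partition we use
$u(t,\cdot)\ge G_{t,s_k}u(s_k,\cdot)$ and get
\begin{equation}\label{low2}
u\ge\hat V-N\big(m\,e_1(\beta)+\Delta^{\alpha/2}\big)w^2 .
\end{equation}

\emph{Upper bound.} Let $\Delta\le\kappa^2<1$ and
$\phi_k=\hat V_k^{(\kappa)}$. Mollification commutes with
$\hat G^\pi$, so $\phi_k\ge\hat G^\pi_{s_k,s_{k+1}}\phi_{k+1}$ for all
$\pi$. Expand the right-hand side by Taylor's formula at a given $x$
and take the supremum over programs. This yields
$$
d_k:=\phi_k-\phi_{k+1}
-\int_{s_k}^{s_{k+1}}\hat H[\phi_{k+1}](s,\cdot)\,ds
\ge-N\kappa^{-4}\Delta^2w .
$$
For $t\in[s_k,s_{k+1}]$ define
$$
\psi(t,\cdot)=\Big(\phi_{k+1}
+\int_t^{s_{k+1}}\hat H[\phi_{k+1}](s,\cdot)\,ds
+\frac{s_{k+1}-t}{\Delta}\,d_k\Big)^{(\kappa)} .
$$
This function is locally Lipschitz in $t$ on $[S_0,S]$. The last two
terms in the parentheses are bounded by
$N\kappa^{-2}\Delta^{\alpha/2}w$ and also by $Nw$. Thus
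$|D^2\psi|\le N\kappa^{-2}w$ and
$$
|\psi-\hat V|\le N(\kappa^\alpha+\kappa^{-2}\Delta^{\alpha/2})w,\qquad
|D^2\psi-D^2\phi_{k+1}^{(\kappa)}|\le N\kappa^{-4}\Delta^{\alpha/2}w .
$$
By convexity,
$(\hat H[\phi_{k+1}])^{(\kappa)}\ge\hat H[\phi_{k+1}^{(\kappa)}]$, so
that $\partial_t\psi+\hat H[\psi]\le N\kappa^{-4}\Delta^{\alpha/2}w$.
Also $H_K[\psi]-H[\psi]\le(N\kappa^{-2}w-K)_+\le N\kappa^{-4}w^2/K$.
Since $H_K[u]-H_K[\psi]\le\cP[u-\psi]$, we obtain
$$
\partial_t(u-\psi)+\cP[u-\psi]\ge
-N\kappa^{-4}(\Delta^{\alpha/2}+\beta)w^2-N\kappa^{-2}\chi w .
$$
Now (A1) and \eqref{eb} give
\begin{equation}\label{up}
u\le\hat V+N\big(\kappa^\alpha
+\kappa^{-4}(\Delta^{\alpha/2}+\beta+e(\beta))\big)w^2 .
\end{equation}

Choose $\kappa$, then $m$, and then $\beta$ so that the errors in
\eqref{low1}--\eqref{up} are at most $\varepsilon w^2/2$. This gives
(i). Estimates \eqref{low2} and \eqref{up} hold for $v$ too, with the
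same $\hat V$, which gives (ii).
\end{proof}

\section{Second differences along trajectories}\label{s3}

Let $u\in\frU_K$ in $\bR^{d+1}$ be the sum of a bounded function and
an affine function of $x$. Call the numbers $2^j$, $j\in\mathbb Z$,
dyadic. For dyadic $r$ set
$$
\Theta(z,r)=r^{-2}\inf_l\sup_{Q_r(z)}|u-l|,\qquad
M_r(z)=1\vee\sup_{s\ge r}\Theta(z,s),
$$
where $l$ runs over affine functions of $x$ and $s$ is dyadic.
Clearly, for $r\le s$ and $z'\in Q_s(z)$,
\begin{equation}\label{mon}
\Theta(z,r)\le(s/r)^2\Theta(z,s),\qquad
\Theta(z',s)\le4\Theta(z,2s).
\end{equation}
Summing the differences of the best affine approximations at
successive scales, we find an affine $l$ such that, for all $z'$,
\begin{equation}\label{grow}
|u(z')-l(x')|\le NM_r(z)(r^2+|x'-x|^2+|t'-t|).
\end{equation}
Consequently,
\begin{equation}\label{shift}
M_r(z')\le NM_r(z)\big(1+r^{-2}(|x'-x|^2+|t'-t|)\big).
\end{equation}
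For $\lambda\ge1$, the \emph{critical radius} of $z$ at level
$\lambda$ is the largest dyadic $r$ with $\Theta(z,r)>\lambda$, if
there is one. For this $r$ we have $M_r(z)\le4\lambda$.

\begin{lemma}\label{prop}
There is $R=R(d,\delta)\ge2$ such that, if $|f|\le1/8$ and $r$ is the
critical radius of $z=(t,x)$ at level $\lambda$, then for every
affine $l$
$$
\sup_{B_{Rr}(x)}|u(t+r^2,\cdot)-l|\ge\lambda r^2/2 .
$$
\end{lemma}

\begin{proof}
By \eqref{scale} and \eqref{grow} we may assume that $z=0$,
$r=\lambda=1$, and $|u|\le Nw$ for $|t|\le1$. If the assertion fails
for some $l$, then $|l|\le N(1+|x|)$, and hence
$|u(1,\cdot)-l|\le1/2+NR^{-2}|x|^4$ in $\bR^d$. By the maximum
principle, $|u-l|\le3/4+NR^{-2}$ in $Q_1$. For large $R$ this
contradicts $\Theta(0,1)>1$.
\end{proof}

In the next two lemmas $X$ is a controlled diffusion starting at the
origin, and we assume that
\begin{equation}\label{norm}
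\begin{gathered}
M_1(0)=1,\qquad K\ge1/\beta,\qquad |f|\le\beta,\qquad EI_2\le\beta,\\
\text{condition $(\beta)$ holds with }\hat f=0 .
\end{gathered}
\end{equation}
After subtracting an affine function we have $|u|\le N(w+|t|)$. By
(A3), $g=u(3,\cdot)$ satisfies \eqref{g} with $N_0,\alpha$ depending
only on $d,\delta$. Using (A5), let $v$ solve
$$
\partial_tv+\hat H_K[v]=0\quad\text{in }(-3,3)\times\bR^d,
\qquad v(3,\cdot)=g .
$$
By the maximum principle and (A3), for $t\le5/2$ and $|y|\le1$,
\begin{equation}\label{v}
|v|+|Dv|\le Nw,\qquad |Dv(t,x+y)-Dv(t,x)|\le N|y|^\alpha w(x).
\end{equation}
By convexity, for $\kappa\in(0,1)$,
\begin{equation}\label{vk}
\partial_tv^{(\kappa)}+\hat H[v^{(\kappa)}]\le0,\qquad
|D^2v^{(\kappa)}|\le N\kappa^{-2}w .
\end{equation}

\begin{lemma}\label{qv}
For each $h\in(0,1)$ there is $\beta=\beta(h,d,\delta)$ such that
\eqref{norm} implies $|u-v|\le h^2$ in $Q_{3/2}$ and
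$$
\sum_{i<n}E|Dv(Z_{s_{i+1}})-Dv(Z_{s_i})|^2\le N(d,\delta)
$$
whenever $0\le s_0<\dots<s_n\le2$ and $n\le h^{-2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{approx}, $|u-v|\le\varepsilon w^2$, where
$\varepsilon\to0$ as $\beta\to0$. This gives the first assertion.

Take $y$ with $|y|=\kappa^{1/2}$ and put
$Y_t=v^{(\kappa)}(t,X_t+y)-u(Z_t)$. By \eqref{vk} and \eqref{loss},
the part of $dY_t$ of bounded variation is at most
$(N\kappa^{-2}\chi w+\beta)\,dt+dI_t$. Hence, by \eqref{eb},
$$
E\big(E[Y_{s_{i+1}}-Y_{s_i}\mid\cF_{s_i}]\big)_+
\le N\kappa^{-2}e(\beta)+3\beta .
$$
On the other hand, \eqref{v} gives
$$
|Y_t-y\cdot Dv(Z_t)|\le N(\kappa^{(1+\alpha)/2}+\varepsilon)w^2(X_t).
$$
Let $\xi_i=Dv(Z_{s_i})$ and
$\zeta_i=E[\xi_{i+1}-\xi_i\mid\cF_{s_i}]$. Taking $y$ in both
directions of each coordinate axis, we conclude that
$$
E|\zeta_i|\le N\kappa^{\alpha/2}
+N\kappa^{-1/2}(\varepsilon+\kappa^{-2}e(\beta)+\beta).
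$$
This can be made arbitrarily small by choosing $\kappa$ and then
$\beta$. The fourth moments of $\xi_i$ and $\zeta_i$ are at most $N$,
so by H\"older's inequality we can achieve $E|\xi_i||\zeta_i|\le h^2$.
It remains to sum the identities
$$
E|\xi_{i+1}-\xi_i|^2
=E|\xi_{i+1}|^2-E|\xi_i|^2-2E\,\xi_i\cdot\zeta_i .\qedhere
$$
\end{proof}

\begin{lemma}\label{local}
There is $\Lambda_0=\Lambda_0(d,\delta)$ such that for each
$\Lambda\ge\Lambda_0$ there is $\beta=\beta(\Lambda,d,\delta)$ with
the following property. If \eqref{norm} holds, $\eta\le1$ is dyadic,
and $t_k=k\eta^2$, then
\begin{equation}\label{loc}
\sum_{k\ge0}\eta^2P\big(Z_{t_k}\in C_1,\ M_\eta(Z_{t_k})>\Lambda\big)
\le N(d,\delta)\Lambda^{-2}\ln\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Take $\gamma$ from (A4) and let $h$ be the largest dyadic number not
exceeding $\Lambda^{-2(d+1)/\gamma}$. Let $\beta$ be at most the
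number from Lemma \ref{qv}. A constant $\nu=\nu(d,\delta)<1/16$ will
be fixed in Case 2, and $\Lambda_0$ is taken so that $\nu\Lambda_0$ is
large. We split the points $z=(t,x)\in C_1$ with $M_\eta(z)>\Lambda$
into two classes.

\emph{Case 1: $M_{h\vee\eta}(z)>\nu\Lambda$.} Let $r\ge h\vee\eta$ be
the critical radius of $z$ at level $\nu\Lambda$. Since $M_1(z)\le N$,
we have $r^2\le N/(\nu\Lambda)$. Therefore
$Q_{2Rr}(z)\subset Q_{3/2}$, and in this cylinder $|u-v|\le r^2$. By
Lemma \ref{prop}, the distance in $B_{Rr}(x)$ from $v(t+r^2,\cdot)$ to
any affine function is at least $\nu\Lambda r^2/4$. It follows that
for some $y\in B_{Rr}(x)$
$$
|Dv(t+r^2,y)-Dv(z)|\ge\nu\Lambda r/(4R).
$$
By \eqref{grow}, $v$ is within $N\nu\Lambda r^2$ of an affine function
in $Q_{2Rr}(z)$. So, by (A3), half of the last lower bound holds for
all $y$ in a ball of radius $r/N$ lying in $B_{Rr}(x)$. By (A2), on
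the event that $Z_{t_k}$ is such a point with critical radius $r$,
$$
E\big[|Dv(Z_{t_k+r^2})-Dv(Z_{t_k})|^2\mid\cF_{t_k}\big]
\ge\Lambda^2r^2/N .
$$
The times $t_k<1$ form $(r/\eta)^2$ progressions with step $r^2$, each
with at most $h^{-2}$ terms. Lemma \ref{qv} gives
$$
\sum_{t_k<1}\eta^2E|Dv(Z_{t_k+r^2})-Dv(Z_{t_k})|^2\le Nr^2 .
$$
Thus each $r$ contributes at most $N\Lambda^{-2}$ to \eqref{loc}, and
there are at most $N\ln\Lambda$ dyadic $r\in[h,1]$.

\emph{Case 2: $\eta<h$ and $M_h(z)\le\nu\Lambda$.} Put
$\phi=u-v^{(h)}$. In $Q_{3/2}$ we have $|\phi|\le Nh$. If $\beta$ is
small, then $H_K[v^{(h)}]=H[v^{(h)}]$ there, and \eqref{vk} yields
$$
\partial_t\phi+\cP[\phi]\ge-Nh^{-2}\chi .
$$
For small $\beta$ the norm of the right-hand side in
$\cL_{d+1}(Q_{3/2})$ is at most $h$. So the exceptional set $\Gamma$
given by (A4) satisfies $|\Gamma|\le Nh^\gamma$.

We claim that $C_\eta(z)\subset\Gamma$. Suppose that
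$z'\in C_\eta(z)\setminus\Gamma$. By \eqref{mon},
$M_h(z')\le4\nu\Lambda$ and $M_\eta(z')>\Lambda/4$. Since
$|u-v|\le h^2$, the first inequality gives
$|D^2v^{(h)}|\le N\nu\Lambda$ in $C_h(z')$. Then \eqref{vk} gives
$\partial_tv^{(h)}\le N\nu\Lambda$ there. Together with (A4), this
provides an affine $l$ such that
$$
\Phi(s,y):=l(y)+N\nu\Lambda(|y-x'|^2+s-t')-u(s,y)
$$
is nonnegative in $C_h(z')$ and vanishes at $z'$.

Let $r$ be the critical radius of $z'$ at level $\Lambda/4$. By
\eqref{mon}, $r\le4\nu^{1/2}h$, so $2Rr\le h$ if $\nu$ is small. The
function $\Phi$ satisfies a linear equation with free term bounded by
$N\nu\Lambda$. Harnack's inequality (A3) shows that
$\Phi(t'+r^2,\cdot)\le N\nu\Lambda r^2$ in $B_{Rr}(x')$, whence
$$
|u(t'+r^2,\cdot)-l|\le N\nu\Lambda r^2\quad\text{in }B_{Rr}(x').
$$
Here $N$ does not depend on $\nu$. We fix $\nu$ with $N\nu<1/8$ and
get a contradiction with Lemma \ref{prop}. The claim follows.

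By (A2), given $\cF_{t_k}$, the process spends on average at least
$\eta^2/N$ units of time in $C_\eta(Z_{t_k})$. Hence, by (A1), the
contribution of Case 2 is at most
$$
NE\int_0^2 1_\Gamma(Z_t)\,dt\le Nh^{\gamma/(d+1)}\le N\Lambda^{-2}.
\qedhere
$$
\end{proof}

Assumption \ref{as} will be used in the following way. Given $\beta$,
let $|f|\le\theta$, $r\le\beta R_0$, and $\mu\ge1$. Make the
substitution \eqref{scale}, and take $\hat f=0$ and $\hat a$ equal to
the average of the new $a$ over $B_{1/\beta}$. Then the integral of
$\chi$ over $Q_{1/\beta}$ is at most $N\beta^{-d-2}\theta$. Thus
\begin{equation}\label{use}
\text{condition $(\beta)$ holds with $\hat f=0$ if }\
\theta\le\beta^{d+3}/N .
\end{equation}

In the main estimate below the loss is assumed to be small only on the
smallest scale. Its smallness on larger scales, which Lemma
\ref{local} requires, is obtained along the way.

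\begin{theorem}\label{key}
Let $q\in(1,2)$. There are $\theta_0,\sigma\in(0,1)$ and $N_1\ge1$,
depending only on $q,d,\delta$, and a dyadic $r_0\le1$, depending also
on $R_0$, with the following property. Let Assumption \ref{as} hold
with $\theta\le\theta_0$, let $|f|\le\theta$, and let $u\in\frU_K$ be
bounded. Let $\eta\le r_0$ be dyadic and
$K\ge\theta_0^{-1}\sup M_\eta$. Let $X$ be a controlled diffusion
starting at time $t_0$. Put $t_k=t_0+k\eta^2$, $z_k=Z_{t_k}$, and
suppose that
\begin{equation}\label{step}
E[I_{t_{k+1}}-I_{t_k}\mid\cF_{t_k}]\le\sigma\eta^2M_\eta(z_k),
\qquad k\ge0 .
\end{equation}
Then for all dyadic $r\in[\eta,r_0]$ and all $j\ge0$
\begin{equation}\label{est}
E\Big[\sum_{k\ge j}\eta^2e^{-(t_k-t_j)/r^2}M^q_\eta(z_k)
\Bigm|\cF_{t_j}\Big]\le N_1r^2M^q_r(z_j).
\end{equation}
\end{theorem}

\begin{proof}
The constants will be chosen in the order
$\Lambda,N_1,\beta,\sigma,\theta_0,r_0$, where $\beta$ corresponds to
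$\Lambda$ by Lemma \ref{local}. We set $\sigma=\beta/(15N_1)$, take
$r_0\le\beta R_0$, and take $\theta_0\le\beta/4$ as in \eqref{use}.

Denote the left-hand side of \eqref{est} by $J_\eta$, and let $J_r$ be
the same expression with $M_r$ in place of $M_\eta$. Both are finite,
since $M_\eta$ is bounded. By \eqref{shift} and the bounds for moments
of $X$,
\begin{equation}\label{Jr}
J_r\le N_2r^2M_r^q(z_j),\qquad N_2=N_2(q,d,\delta)\ge1 .
\end{equation}
Since we will have $N_1\ge N_2$, this proves \eqref{est} for $r=\eta$.
Let $r>\eta$ and assume that \eqref{est} holds for all smaller radii
and all $j$. For $s=\eta,r$ set
$$
\Sigma_s(\lambda)=E\Big[\sum_{k\ge j}\eta^2e^{-(t_k-t_j)/r^2}
1_{M_s(z_k)>\lambda}\Bigm|\cF_{t_j}\Big].
$$
We claim that, with $N_3=N_3(d,\delta)$, for all $\lambda>0$
\begin{equation}\label{gl}
\Sigma_\eta(4\Lambda\lambda)\le
N_3\Lambda^{-2}\ln\Lambda\ \Sigma_\eta(\lambda/4)+\Sigma_r(\lambda).
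\end{equation}

For $\lambda<1$ this is trivial, because $M_r\ge1$. Let $\lambda\ge1$
and let $i\ge j$ be the first index with
\begin{equation}\label{start}
M_r(z_i)\le\lambda<M_\eta(z_i).
\end{equation}
The critical radius $\rho$ of $z_i$ at level $\lambda$ lies in
$[\eta,r/2]$. Form a block out of the indices $i,i+1,\dots$ that
precede the first $k$ with $z_k\notin C_\rho(z_i)$. Begin the next
block at the first remaining index satisfying \eqref{start}, and so
on. The blocks are disjoint and begin at stopping times. Every $k$
with $M_\eta(z_k)>4\Lambda\lambda$ and $M_r(z_k)\le\lambda$ belongs
to a block.

Consider one block, conditionally on the past at its beginning. By
\eqref{mon}, $M_\eta(z_k)>\lambda/4$ throughout the block. By (A2),
its expected duration is at least $\rho^2/N$. Next, \eqref{step},
H\"older's inequality, and \eqref{est} for the radius $\rho$ give
$$
E[I_{t_i+2\rho^2}-I_{t_i}\mid\cF_{t_i}]
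\le2e^2\sigma N_1\rho^2M_\rho(z_i)\le4\lambda\rho^2\beta .
$$
Hence the substitution \eqref{scale} with center $z_i$, radius $\rho$,
and $\mu=4\lambda$ leads to \eqref{norm}. By Lemma \ref{local}, the
expected duration of the part of the block where
$M_\eta(z_k)>4\Lambda\lambda$ is at most
$N\rho^2\Lambda^{-2}\ln\Lambda$. Within a block the exponential weight
changes by at most the factor $e^{1/4}$. Summation over the blocks
gives \eqref{gl}.

Integrating \eqref{gl} against $q\lambda^{q-1}d\lambda$, we get
$$
(4\Lambda)^{-q}J_\eta\le4^qN_3\Lambda^{-2}\ln\Lambda\ J_\eta+J_r .
$$
As $q<2$, we can fix $\Lambda\ge\Lambda_0$ with
$16^qN_3\Lambda^{q-2}\ln\Lambda\le1/2$. Then \eqref{Jr} yields
\eqref{est} with $N_1=2(4\Lambda)^qN_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hess}]
We may assume that $\sup|u|+\sup|f|=\theta$. Here $u\in\frU_K$ for
every $K$, and $I\equiv0$. By \eqref{est} with $r=r_0$ and by
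\eqref{shift}, $E\int_0^1M^q_\eta(Z_t)\,dt\le N$, with $N$ as in the
statement. The Hessian at $z$ of a mollification of $u$ over $Q_r(z)$
is bounded by $N\Theta(z,r)$. Therefore
$|D^2u|\le N\lim_{\eta\downarrow0}M_\eta$ almost everywhere. By (A1)
the process spends no time in null sets, and monotone convergence
finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

We return to general $b,c,f$. Let $u_K$ be the solution of
$$
\partial_tu_K+H_K[u_K]=0,\qquad u_K(T,\cdot)=g
$$
provided by (A5). It decreases in $K$. By (A6), the compositions in
\eqref{V} are approximated arbitrarily well by payoffs of controls
which, at each point of the partition, select a program according to
the current position. So $V$ does not exceed \eqref{value}. By It\^o's
formula, \eqref{value} does not exceed $u_K$. The main point is the
opposite inequality
\begin{equation}\label{goal}
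\lim_{K\to\infty}u_K(z_0)\le V(z_0),\qquad
z_0=(t_0,x_0),\quad 0\le t_0<T .
\end{equation}

\emph{Step 1: $b=c=0$, $g=0$, and $f$ is bounded.} Take $\theta_0$,
$\sigma$, $r_0$ from Theorem \ref{key} with $q=3/2$, and let
$\varepsilon\in(0,\sigma/2)$. We use Lemma \ref{approx} on $[0,1]$,
with $N_0,\alpha$ supplied by \eqref{grow} and (A3). Let
$(m_1,\beta_1)$ and $(m_2,\beta_2)$ correspond in that lemma to
$\sigma/2$ and $\varepsilon$, respectively. Fix $\theta\le\theta_0$ so
that (A6) holds and \eqref{use} applies to $\beta_1$. This $\theta$
does not depend on $\varepsilon$.

Multiplying by a constant, we may assume that $|f|\le\theta$. Set
$f=0$ for $t\notin(0,T)$. Then $u_K$ extends to an element of $\frU_K$
in $\bR^{d+1}$ which vanishes for $t\ge T$, and $|u_K|\le T$. Take a
dyadic $\eta\le r_0\wedge\beta_1R_0$. The function $M_\eta$ built from
$u_K$ is at most $1+T\eta^{-2}$. So all the conditions on $K$ used
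below hold once $K$ is large.

Let $t_k=t_0+k\eta^2$ and divide $[t_k,t_{k+1}]$ into $m_1m_2$ equal
parts. Let $U_k$ be the result of applying the corresponding
composition of the operators $G$ to $u_K(t_{k+1},\cdot)$. Refining a
partition can only increase such a composition. Apply Lemma
\ref{approx}(i) after the substitution \eqref{scale} with center
$z=(t_k,x)$, $r=\eta$, and $\mu=M_\eta(z)$. By \eqref{use} we get
\begin{equation}\label{gap}
u_K(z)-U_k(x)\le(\sigma/2)\eta^2M_\eta(z).
\end{equation}
Call $z$ \emph{good} if condition $(\beta_2)$ holds after this
substitution. At good points $\sigma/2$ can be replaced with
$\varepsilon$ in \eqref{gap}.

Let $\Gamma_\eta$ be the set of $z'$ for which
\begin{multline*}
\eta^{-d-2}\int_{Q_{2\eta/\beta_2}(z')}\sup_\omega
\big(|a(\omega,z)-a(\omega,z')|\\
+|f(\omega,z)-f(\omega,z')|\big)\,dz>\beta_2 .
\end{multline*}
If $C_\eta(z)$ contains a point $z'\notin\Gamma_\eta$, then $z$ is
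good: freeze the coefficients at $z'$. So all points are good outside
the Borel set $\Gamma'_\eta=\{z:|C_\eta(z)\setminus\Gamma_\eta|=0\}$.
Since $C(\Omega)$ is separable, Lebesgue's differentiation theorem
applies to $a$ and $f$ as $C(\Omega)$-valued functions. Hence
$1_{\Gamma_\eta}\to0$ almost everywhere as $\eta\to0$.

Now construct a controlled diffusion starting at $z_0$. On
$[t_k,t_{k+1}]$ let it select programs at the points of the partition
in such a way that
$$
E\Big[u_K(Z_{t_{k+1}})+\int_{t_k}^{t_{k+1}}f\,dt\Bigm|\cF_{t_k}\Big]
\ge U_k(X_{t_k})-\varepsilon\eta^2 .
$$
By \eqref{loss} and \eqref{gap} it satisfies \eqref{step}, and with
$2\varepsilon$ in place of $\sigma$ when $z_k\notin\Gamma'_\eta$.
Theorem \ref{key} with $r=r_0$ gives
$$
E\sum_{t_k<T}\eta^2M_\eta^{3/2}(z_k)\le N .
$$
In this step $N$ depends only on $d,\delta,R_0,T$. The payoff of our
control is at most $V(z_0)$, and $u_K(z_0)$ equals this payoff plus
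$EI_T$. By H\"older's inequality and (A2),
\begin{align*}
u_K(z_0)-V(z_0)&\le E\sum_{t_k<T}\eta^2M_\eta(z_k)
\big(2\varepsilon+1_{\Gamma'_\eta}(z_k)\big)\\
&\le N\varepsilon
+N\Big(E\int_{t_0}^{T+1}1_{\Gamma_\eta}(Z_t)\,dt\Big)^{1/3}.
\end{align*}
By (A1) and the moment bounds, the last expectation tends to zero as
$\eta\to0$, uniformly over all diffusions starting at $z_0$. Letting
$K\to\infty$, then $\eta\to0$, and then $\varepsilon\to0$, we obtain
\eqref{goal}.

\emph{Step 2: general $b$ and $c$.} Still let $g=0$ and $f$ be
bounded. Introduce a new space variable $y\in\bR$ and put
$$
\Psi(t,y)=e^{\kappa y-\kappa^2(t-t_0)},\qquad
\tilde a=\begin{pmatrix}a&b/(2\kappa)\\
b^*/(2\kappa)&1-c/\kappa^2\end{pmatrix}.
$$
For functions $\phi$ of $(t,x)$ we have
\begin{equation}\label{lift}
(\partial_t+\tilde a^{ij}D_{ij})(\Psi\phi)
=\Psi(\partial_t+L^\omega)\phi .
\end{equation}
For large $\kappa$ the matrix $\tilde a$ belongs to $\cS_{\delta/2}$
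and satisfies Assumption \ref{as} in dimension $d+1$ with
$N(d)(\theta+K_0/\kappa)$ in place of $\theta$. Fix
$\theta=\theta(d,\delta,p)$ and then $\kappa$ so that (A6) holds for
$a$, and Step 1 applies to $\tilde a$ with $d+1,\delta/2,d+3$ in place
of $d,\delta,p$. Let $\tilde u_{K'}$ and $\tilde V$ correspond to
$\tilde a$ and to the bounded free term $\tilde f=\Psi f1_{|y|<n}$.

For every diffusion $(X,Y)$ starting at $(z_0,0)$ we have
$$
E\int_{t_0}^T\Psi\sup|f|\,1_{|Y_t|\ge n}\,dt\le\varepsilon_n,
$$
where $\varepsilon_n\to0$ does not depend on the diffusion. Applying
\eqref{lift} and It\^o's formula on each interval of a partition, we
see that $\tilde V(z_0,0)\le V(z_0)+\varepsilon_n$.

Let $\Gamma=\{\cP[u_K]-K>H[u_K]\}$. The function $u_K$ satisfies a
linear equation with Borel coefficients. Outside $\Gamma$ these are
$a,b,c,f$ evaluated at a maximizing $\omega(z)$. On $\Gamma$ they are
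a matrix from $\cS_\delta$, $b=c=0$, and the free term $-K$. Extend
these coefficients to dimension $d+1$ as above, and let $(X,Y)$ be a
corresponding diffusion. By \eqref{lift} and It\^o's formula,
\begin{align*}
u_K(z_0)&=E\int_{t_0}^T\Psi(f1_{\Gamma^c}-K1_\Gamma)\,dt,\\
\tilde u_{K'}(z_0,0)&\ge
E\int_{t_0}^T(\tilde f1_{\Gamma^c}-K'1_\Gamma)\,dt .
\end{align*}
Since $u_K$ is bounded uniformly in $K$, the first relation gives
$E\int\Psi1_\Gamma\,dt\le N/K$, with $N$ independent of $K,K',n$. Also
$E\int\Psi^{-1}dt\le N$, so $E\int1_\Gamma\,dt\le NK^{-1/2}$ by the
Cauchy--Schwarz inequality. Therefore
$$
u_K(z_0)\le\tilde u_{K'}(z_0,0)+NK'K^{-1/2}+\varepsilon_n .
$$
Let $K\to\infty$, then $K'\to\infty$ (using Step 1), and then
$n\to\infty$. This gives \eqref{goal}.

\emph{Step 3: general $f$ and $g$.} If $g\in C_0^\infty$, subtracting
$g$ replaces $f$ with $f+L^\omega g$ and changes $\cP$ by a bounded
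amount. So \eqref{goal} holds for such $g$ and bounded $f$. In
general, take $g'\in C_0^\infty$ with $|g-g'|\le\varepsilon w$ and a
truncation $f'$ of $f$ with
$\|\sup_\omega|f-f'|\|_{\cL_p}\le\varepsilon$. By (A1), passing to
$f',g'$ changes $u_K$ and $V$ by at most $N\varepsilon w$, with $N$
independent of $K$ and $\varepsilon$. Thus \eqref{goal} always holds.

\emph{Step 4: conclusion.} We have shown that $u_K\downarrow V$ and
that $V$ equals \eqref{value}. By (A1) and (A3), the $u_K$ are
uniformly bounded and locally equicontinuous in $[0,T]\times\bR^d$.
For $\phi\in W^{1,2}_{p,loc}$ we have $H_K[\phi]\to H[\phi]$ in
$\cL_{p,loc}$. By (A7), $V$ is a solution of \eqref{eq}.

Let $u_1,u_2$ be as in (i) and take $g=u_1(T,\cdot)$. For large $N$
the function
$$
u_K+\varepsilon\big(e^{N(T-t)}w+1/t\big)
$$
is a strict supersolution of class $W^{1,2}_{p,loc}$. By the
definition of a subsolution, $u_1$ minus this function has no positive
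interior maximum. Hence $u_1\le u_K$, and so $u_1\le V$. In the same
way, using the solutions from (A6) as test functions, we get
$u_2(s,\cdot)\ge G^\pi_{s,t}u_2(t,\cdot)$ for all programs. By
iteration $u_2\ge V$. This proves (i) and, with it, the uniqueness in
(ii). \qed

\section{Appendix}

Here are the known results used above. In (A1)--(A4) the coefficients
are only measurable.

(A1) (\cite[Chapter 2]{Kr80}.) If $X$ is a diffusion starting at time
$s$ and $p'\ge d+1$, then
$$
E\int_s^{s+S}|F(Z_t)|\,dt\le N(d,\delta,p',S)\|F\|_{\cL_{p'}} .
$$
It\^o's formula holds for functions in $W^{1,2}_{p,loc}$. Stochastic
equations with Borel $\cS_\delta$-valued diffusion matrices have weak
solutions. Consequently, subsolutions of linear equations are bounded
from above by the corresponding expectations. All this remains true
with a drift bounded by $K_0$, with $N$ depending also on $K_0$.

(A2) (Barriers, see \cite[Section 4.1]{Kr87}.) For $R,\kappa>0$ there
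is $\nu=\nu(d,\delta,R,\kappa)>0$ such that, for any diffusion
starting at $(s,x)$, any $r>0$, and any $y$ with $|y-x|\le Rr$,
$$
P\big(\max_{s\le t\le s+r^2}|X_t-x|<r\big)\ge\nu,\qquad
P(|X_{s+r^2}-y|<\kappa r)\ge\nu .
$$
Both (A1) and (A2) hold conditionally on the past at a stopping time.

(A3) (Krylov--Safonov, see \cite[Chapter 4]{Kr87}.) Let
$\partial_t\phi+\sfa^{ij}D_{ij}\phi+F=0$ in $C_{2r}(z)$. There is
$\alpha=\alpha(d,\delta)\in(0,1)$ such that the parabolic
$\alpha$-H\"older seminorm of $\phi$ in $C_r(z)$ is at most
$Nr^{-\alpha}(\sup|\phi|+r^2\sup|F|)$. A similar estimate holds with
bounded lower order terms and $F\in\cL_p$. If the equation holds and
$\phi\ge0$ in $C_{2Rr}(z)$, $R\ge2$, then
$$
\sup_{B_{Rr}(x)}\phi(t+r^2,\cdot)
\le N(d,\delta,R)\big(\phi(z)+r^2\sup|F|\big).
$$
Suppose that $\partial_tv+\Phi(D^2v,t)=0$ in $C_{2r}(z)$, where $\Phi$
is a Bellman operator with matrices in $\cS_\delta$ and $\Phi(0,t)=0$.
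Then the H\"older estimate for differences in $x$ gives, in $C_r(z)$,
$$
r|Dv|+r^{1+\alpha}[Dv]_\alpha\le N\sup_{C_{2r}(z)}|v| .
$$

(A4) (\cite[Section 4]{Wa}, see also \cite{Da}.) There is
$\gamma=\gamma(d,\delta)\in(0,1)$ with the following property. Let
$\phi\in W^{1,2}_{d+1}(Q_{3/2})$ and
$\partial_t\phi+\cP[\phi]\ge-F$. Then there is a set
$\Gamma\subset Q_{5/4}$ with
$|\Gamma|\le N(\sup|\phi|+\|F\|_{\cL_{d+1}})^\gamma$ such that for
each $z'\in Q_{5/4}\setminus\Gamma$ and some $\xi\in\bR^d$
$$
\phi(s,y)\le\phi(z')+\xi\cdot(y-x')+|y-x'|^2+s-t'
\quad\text{in }C_{1/8}(z').
$$

(A5) For bounded continuous $g$, the equation $\partial_tu+H_K[u]=0$
on a finite time interval has a unique bounded continuous solution
with terminal value $g$ which is in $W^{1,2}_{p,loc}$ before the
terminal time. Assumption \ref{as} is not needed here. Indeed, $H_K$
is convex and differs from the constant coefficient operator $\cP$ by
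at most $K+K_0(|Du|+|u|)+\sup_\omega|f|$. One applies
\cite[Theorem 1.1]{DKL} in expanding balls, together with the interior
estimates. See also \cite{DK}.

(A6) (\cite{Kr07}, \cite[Chapter 6]{Kr08}.) For any program $\pi$ the
matrix $a(\pi(t),t,x)$ inherits Assumption \ref{as}. If
$\theta\le\theta(d,\delta,p)$, the linear equation defining
$G^\pi_{s,t}\phi$ has, for bounded continuous $\phi$, a unique bounded
continuous solution of class $W^{1,2}_{p,loc}$. By (A1) it equals the
payoff of $\pi$, and this formula extends $G^\pi_{s,t}$ to $\phi$ of
polynomial growth. By (A3), the functions $G^\pi_{s,t}\phi$ are
locally equicontinuous as $\pi$ varies. So $G_{s,t}\phi$ is
continuous, and an almost maximizing program can be selected as a
Borel function of $x$ with countably many values.

(A7) (\cite[Section 6]{CKS}.) Let $u_n$ be $L_p$-viscosity solutions,
for instance $W^{1,2}_{p,loc}$-solutions, of
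$\partial_tu_n+H_n[u_n]=0$, where the $H_n$ have common structure
constants $\delta,K_0$. Suppose that $u_n\to u$ locally uniformly and
that $H_n[\phi]\to H[\phi]$ in $\cL_{p,loc}$ for all
$\phi\in W^{1,2}_{p,loc}$, the zeroth order terms being evaluated at
$u_n$ and $u$. Then $u$ is an $L_p$-viscosity solution of
$\partial_tu+H[u]=0$.

\end{document}
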